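\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CHaus}{\mathbf{CHaus}}
\newcommand{\EM}{\mathbf{EM}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\hW}{\widehat{\mathcal{W}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Ins}{Ins}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\md}{mid}
\DeclareMathOperator{\dec}{dec}
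\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suf}{suf}
\DeclareMathOperator{\tl}{tl}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Algebras of Codensity Monads]{Algebras of Codensity Monads via\\ Compactness and Equicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Codensity presentations generate infinitary monads from finite data, but the algebras of these monads have mostly been identified one example at a time. We give a general description. For every functor into finite sets, and for presentations such as that of the expectation monad, the algebras are the compact equicontinuous models of the finitary operations. For a locally finite variety, they are exactly its equicontinuous compact algebras. Our main results concern monoids and the monad of profinite words. An equicontinuous compact monoid is an algebra for this monad, that is, a quotient of a profinite monoid, provided that no finitely generated closed submonoid contains a densely ordered chain of idempotents. A two-generated example shows that the proviso cannot be dropped. As an application, a bounded weighted automaton can be approximated uniformly by finite automata if and only if $1$ is isolated among the eigenvalues of its minimal matrix monoid.
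\end{abstract}
\maketitle

\section{Introduction}

The codensity construction turns small collections of finite objects into monads with operations of unbounded arity. Finite sets generate the ultrafilter monad~\cite{kg,leinster} and finite semilattices generate the filter monad~\cite{dm}. Finite monoids generate the monad of profinite words, on which the equational theory of regular languages is built~\cite{boj,camu}. Lenke, Urbat, Milius and Wittrock~\cite{lumw} have recently derived a large number of such presentations from a single principle, which combines a dense functor with a duality.

A presentation describes the free algebras of a monad. Much of the interest of these monads, however, lies in their other algebras. For the ultrafilter monad these are the compact Hausdorff spaces~\cite{manes}, and for the filter monad the continuous lattices~\cite{day}. In both cases finite data give rise to connected objects such as the unit interval. The closest general result that we know is due to Kennison and Gildenhuys~\cite{kg} (see also~\cite[Prop.~2.7.9]{avery}): the algebras are generated from the finite ones by products, closed subalgebras and continuous quotients. This does not tell us how to recognize one. Intrinsic criteria exist for \emph{zero-dimensional} algebras~\cite{numakura,sz,agk}; in particular, Schneider and Zumbr\"agel showed that such an algebra is profinite if and only if its translations are equicontinuous. In positive dimension, examples of quotients of profinite monoids are known~\cite{ak}, but we are aware of no criterion beyond special classes such as groups and semilattices.

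This paper investigates how far the following principle is valid:
\[
\textbf{Algebras}\;=\;\textbf{Compactness}\;+\;\textbf{Equicontinuity}.
\]
Here equicontinuity refers to all term operations, of all arities at once. For a monoid it says that a small change in every factor causes a small change in the product, however many factors there are.

We first prove the principle for every codensity monad of finite sets, and for the expectation monad, with respect to all finitary operations of the monad (Theorem~\ref{thm:general}). For a locally finite variety these are the ordinary terms, so the description is entirely elementary (Corollary~\ref{cor:locfin}). For monoids, the finitary operations are the profinite words, and it remains to decide whether a given compact monoid can interpret them. Our main result (Theorem~\ref{thm:main}) is the following.

\begin{quote}\itshape
Let $S$ be a compact monoid in which no finitely generated closed submonoid contains a dense chain of idempotents. Then $S$ is an algebra for the monad of profinite words if and only if it is equicontinuous.
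\end{quote}

\noindent The hypothesis holds for all commutative monoids and for all compact submonoids of normed algebras. It cannot be omitted: we construct an equicontinuous compact monoid with two generators that is not a quotient of any profinite monoid (Theorem~\ref{thm:counter}).

These results have a computational reading, because a compact monoid is an algebra exactly when finite automata can evaluate arbitrarily long products in it to any given precision. Paz~\cite{paz} studied such approximations for probabilistic automata and found that they exist for some automata but not for all. Further sufficient conditions are due to Chadha, Sistla and Viswanathan~\cite{csv}. We obtain a necessary and sufficient condition for all bounded weighted automata, namely a spectral gap at the eigenvalue $1$ (Corollary~\ref{cor:series}).

\para{Outline.} Section~\ref{sec:background} fixes notation. Section~\ref{sec:general} contains the general description of algebras. The main theorem is proved in Section~\ref{sec:monoids} and the counterexample is built in Section~\ref{sec:counter}. Section~\ref{sec:appl} treats matrix monoids and weighted automata.

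\section{Background}\label{sec:background}

\para{Compact Spaces.} Compact spaces are Hausdorff. An \emph{entourage} of a compact space is a symmetric neighbourhood $U$ of the diagonal $\Delta$. The entourages generate the unique uniformity of the space. Points $x,y$ are \emph{$U$-close} if $(x,y)\in U$, and tuples or maps are $U$-close if they are so pointwise. A set is \emph{$U$-small} if any two of its points are $U$-close. We write $U\circ V$ and $U^k$ for relational composites.

\para{Monads.} All monads are on $\Set$. For a monad $\T$, the forgetful functor of the Eilenberg--Moore category $\EM(\T)$ creates limits and quotients by congruences~\cite{manes}. Each $t\in\T X$ defines an operation $t\colon A^X\to A$ on every algebra $A$, and $a^\#\colon t\mapsto t(a)$ is the homomorphism $\T X\to A$ extending $a\in A^X$. The \emph{finitary part} $\T_\omega$ is the submonad in which $\T_\omega X$ is the union of the images of the maps $\T f$ for $f\colon n\to X$ with $n$ finite. We use Manes' theorem~\cite{manes}: for the ultrafilter monad $\U$, the category $\EM(\U)$ is isomorphic over $\Set$ to the category $\CHaus$ of compact spaces.

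\para{Codensity Monads.} The codensity monad $\C$ of a functor $F\colon\mathbf I\to\Set$ with small domain is given by
\[\C X=\lim_{f\colon X\to Fi}Fi .\]
Every $Fi$ is a $\C$-algebra, in which $t(f)$ is the $f$-th coordinate of $t$, and the above is a limit in $\EM(\C)$. If $F$ lifts to $\EM(\T)$, then there is a monad morphism $\T\to\C$ along which each $Fi$ restricts to the given $\T$-algebra~\cite{street}.

\para{Equicontinuous Algebras.} Let $\T$ be finitary. A \emph{compact $\T$-algebra} is a $\T$-algebra with a compact topology for which all finitary operations are continuous.

\begin{defi}[Equicontinuity]
A $\T$-algebra $A$ with a compact topology is \emph{equicontinuous} if for every entourage $U$ there is an entourage $V$ such that $t(a)$ and $t(b)$ are $U$-close for all finite $n$, all $t\in\T n$ and all $V$-close $a,b\in A^n$.
\end{defi}

Such an algebra is in particular a compact $\T$-algebra. By a \emph{tolerance} we mean a closed entourage that is a subalgebra of $A\times A$. Then $A$ is equicontinuous if and only if every entourage contains a tolerance. For the direction `only if', take the closure of the subalgebra generated by a sufficiently small $V$. Powers of a tolerance are again tolerances.

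\begin{lem}\label{lem:hsp}
Equicontinuity is inherited by products, by closed subalgebras, and by compact continuous homomorphic images.
\end{lem}
\begin{proof}
The first two cases are immediate. Let $q\colon P\to A$ be a continuous surjective homomorphism with kernel $K$, where $P$ is equicontinuous, and let $U$ be an entourage of $A$. Since $K$ is compact, $\tau\circ K\circ\tau\subseteq(q\times q)^{-1}U$ for some tolerance $\tau$ of $P$. The image of $\tau\circ K\circ\tau$ under $q\times q$ is a closed symmetric subalgebra contained in $U$. It is a neighbourhood of $\Delta$, because $q\times q$ is a closed surjection and $\tau\circ K\circ \tau$ is a neighbourhood of $K=(q\times q)^{-1}\Delta$.
\end{proof}

\para{Compact Monoids.} Let $S$ be a compact monoid. We write $x\preceq y$, and call $y$ a \emph{factor} of $x$, if $x\in SyS$. This is a closed preorder. Its strict part is denoted by $\prec$, its equivalence classes are the \emph{$\mathcal J$-classes}, and $\up x$ and $\dn x$ are the sets of elements above and below $x$. By compactness, the sets $\{x\mid\up x\subseteq O\}$ and $\{x\mid\dn x\subseteq O\}$ are open when $O$ is open, and every nonempty closed set has a $\preceq$-maximal element. An element is \emph{regular} if $x\in xSx$. The regular elements form a closed set. We use the following classical facts about a $\mathcal J$-class $J$ of a compact monoid~\cite{chk}.
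\begin{enumerate}
\item[(G1)] If $x,xy\in J$ then $x\in xyS$. If $y,xy\in J$ then $y\in Sxy$.
\item[(G2)] If $x,y,xy\in J$, then some idempotent $f\in J$ satisfies $xf=x$ and $fy=y$.
\item[(G3)] An element of $J$ is regular if and only if $J$ contains an idempotent $e$. In that case $J$ is called \emph{regular}, and $eSe\cap J$ is a compact group with unit $e$.
\end{enumerate}
Idempotents are ordered by $e\le f$ iff $ef=fe=e$. A \emph{dense chain of idempotents} is a set of idempotents that is order-isomorphic to $\mathbb Q$.

\section{Algebras = Compactness + Equicontinuity}\label{sec:general}

\begin{defi}[Compact Presentation]
Let $F\colon\mathbf I\to\CHaus$ have small domain, and let $\C$ be the codensity monad of the underlying functor to $\Set$. We call $F$ a \emph{compact presentation} of $\C$ if, for every $i$ and every entourage $U$ of $Fi$, there is an entourage $V$ such that $t(f)$ and $t(g)$ are $U$-close for all sets $X$, all $t\in\C X$ and all $V$-close $f,g\colon X\to Fi$.
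\end{defi}

\begin{exa}
Every functor from a small category into finite sets is a compact presentation, with $V=\Delta$. So is the presentation of the expectation monad by finite-dimensional simplices given in~\cite{lumw}. There $t(f)$ is the integral of $f$ against a finitely additive probability measure, which is nonexpansive in $f$.
\end{exa}

Fix a compact presentation of $\C$. It yields a monad morphism $\U\to\C$, hence a limit-preserving functor $\EM(\C)\to\CHaus$ over $\Set$. Thus every $\C$-algebra carries a compact topology and every homomorphism is continuous. On $\C X$ this is the limit topology.

\begin{defi}[Model]
A \emph{model} of $\C$ is an equicontinuous $\C_\omega$-algebra $A$ such that $a^\#\colon\C n\to A$ is continuous for all finite $n$ and all $a\in A^n$. Morphisms of models are continuous $\C_\omega$-homomorphisms.
\end{defi}

\begin{thm}\label{thm:general}
If $\C$ has a compact presentation, then passing to the topology and the finitary operations of an algebra is an isomorphism from $\EM(\C)$ to the category of models of $\C$.
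\end{thm}

\begin{proof}
(1) \emph{Every $\C$-algebra $A$ is a model.} It is a quotient of $\C A$, which is a closed subalgebra of a product of algebras $Fi$. So it is equicontinuous by Lemma~\ref{lem:hsp}. The maps $a^\#$ are homomorphisms, hence continuous.

(2) \emph{The subset $\C_\omega X$ is dense in $\C X$.} Let $t\in\C X$, and consider finitely many maps $f_k\colon X\to Fi_k$ together with entourages $V_k$. By total boundedness, there is a map $r\colon X\to X$ with finite image such that each $f_kr$ is $V_k$-close to $f_k$. Then $t'=\C r(t)$ lies in $\C_\omega X$. If the $V_k$ are small enough, $t'(f_k)=t(f_kr)$ is as close to $t(f_k)$ as we wish.

(3) \emph{A closed $\C_\omega$-subalgebra $B$ of a $\C$-algebra $A$ is a $\C$-subalgebra.} The homomorphism $\C B\to A$ extending the inclusion is continuous and maps $\C_\omega B$ into $B$. By (2) its image is $B$.

(4) \emph{Every morphism of models between $\C$-algebras is a $\C$-homomorphism.} Its graph is a $\C$-subalgebra of the product by (3). Applied to identity maps, this also shows that our functor is injective on objects.

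(5) \emph{Every model $A$ comes from a $\C$-algebra.} If $r\colon A\to A$ has finite image, then $\C r$ maps $\C A$ into $\C_\omega A$. Let $\alpha_r\colon\C A\to A$ be its composite with the structure map of $A$. For every factorization $r=a\circ p$ through a finite set we have $\alpha_r=a^\#\circ\C p$. Hence $\alpha_r$ is a continuous $\C_\omega$-homomorphism.

If two such maps $r,r'$ are $V$-close, we can write $r=ap$ and $r'=a'p$ with a common surjection $p$ onto a finite set, and then $a,a'$ are $V$-close. By equicontinuity, $\alpha_r$ and $\alpha_{r'}$ are $U$-close for any prescribed $U$ once $V$ is small. Now choose, for every entourage $V$, a map $r_V$ with finite image that is $V$-close to the identity. The net $(\alpha_{r_V})$ is uniformly Cauchy. Its limit $\alpha\colon\C A\to A$ is a continuous $\C_\omega$-homomorphism that is left inverse to the unit of the monad.

By (3), the kernel of $\alpha$ is a $\C$-congruence. So $A$ has a $\C$-algebra structure for which $\alpha$ is a homomorphism. Since $\alpha$ is surjective, this structure has the given finitary operations. It has the given topology because a continuous surjection of compact spaces is a quotient map.
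\end{proof}

\subsection{Profinite Monads}
For a finitary monad $\T$, let $\hT$ be the codensity monad of the forgetful functor from finite $\T$-algebras to $\Set$. Then $\hT X$ is the profinite completion of $\T X$, and the canonical map $\T X\to\hT X$ has dense image. By Theorem~\ref{thm:general} and this density, $\EM(\hT)$ is a full subcategory of the category of compact $\T$-algebras. Being a $\hT$-algebra is therefore a \emph{property} of a compact $\T$-algebra.

A map $h$ from $\T X$ to a compact space is \emph{approximable} if, for every entourage $U$, there is a congruence of finite index on $\T X$ whose classes have $U$-small images. Equivalently, $h$ factors through a continuous map on $\hT X$. The equivalence of (1) and (2) below is essentially that of Kennison and Gildenhuys~\cite{kg}.

\begin{cor}\label{cor:profinite}
For a compact $\T$-algebra $A$ the following are equivalent:
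\begin{enumerate}
\item $A$ is a $\hT$-algebra;
\item $A$ is a continuous homomorphic image of a profinite $\T$-algebra;
\item $A$ is equicontinuous, and every homomorphism $\T n\to A$ with $n$ finite is approximable.
\end{enumerate}
\end{cor}
\begin{proof}
For (1)$\Rightarrow$(2), use the structure map $\hT A\to A$. For (2)$\Rightarrow$(3), use Lemma~\ref{lem:hsp} and lift a given homomorphism $\T n\to A$ to the profinite algebra.

Assume (3). For $a\in A^n$, let $\bar a\colon\hT n\to A$ be the continuous extension of $a^\#\colon\T n\to A$. It is a $\T$-homomorphism by density. Put $t(a)=\bar a(t)$ for $t\in\hT n$. For $s\in(\hT n)^m$, the continuous maps $t\mapsto\bar a(t(s))$ and $t\mapsto t(\bar a\circ s)$ on $\hT m$ agree on the image of $\T m$, hence everywhere. So $A$ is an algebra for the finitary part of $\hT$. Tolerances are closed, so the new operations preserve them. Thus $A$ is a model, and Theorem~\ref{thm:general} gives (1).
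\end{proof}

\begin{cor}\label{cor:locfin}
If $\T$ preserves finite sets, then the $\hT$-algebras are exactly the equicontinuous $\T$-algebras.
\end{cor}

For semilattices, Boolean algebras and distributive lattices, $\hT$ is the filter monad, the neighbourhood monad and the monotone neighbourhood monad, respectively~\cite{lumw}. The corollary also applies to median algebras and to modules over a finite semiring. Equicontinuity is a real restriction, as Lawson's compact semilattices without small subsemilattices show~\cite{lawson}. Without local finiteness, it need not be sufficient.

\begin{exa}\label{ex:midpoint}
The interval $[0,1]$ with the single operation $(x+y)/2$ is equicontinuous. Suppose that it is a quotient of a profinite algebra. The classes of a fine open congruence then give a finite cover by closed sets $K_m$ of diameter less than $1$, such that each $(K_m+K_n)/2$ lies in a member of the cover. Put $p_m=(-\min K_m,\max K_m)$. Every midpoint of two of these points is dominated coordinatewise by one of them. For $0<\lambda<1$, the points $p_m$ that maximize $\lambda x+(1-\lambda)y$ therefore form a finite set closed under midpoints, hence a singleton. This unique maximizer is locally constant in $\lambda$, so it is constant and maximizes both coordinates. The corresponding $K_m$ contains $0$ and $1$, a contradiction.
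\end{exa}

\section{The Monad of Profinite Words}\label{sec:monoids}

Let $\mathcal WX=X^*$ be the free monoid monad, so that $\hW$ is the monad of profinite words. The empty word is written $\varepsilon$.

\begin{thm}\label{thm:main}
Let $S$ be a compact monoid in which no (topologically) finitely generated closed submonoid contains a dense chain of idempotents. Then $S$ is a $\hW$-algebra if and only if it is equicontinuous.
\end{thm}

The proof attaches to each element of $S$ the error that finite automata must make in evaluating words near it. We show that one can pass to a proper factor, in a uniform way, while keeping almost all of this error. A nonzero error then leaves room for a dense chain of such steps.

\subsection{Inseparable Pairs}
Let $S$ be any compact monoid, $X$ any set, and $h\colon X^*\to S$ a homomorphism with dense image. The symbol $\approx$ ranges over congruences of finite index on $X^*$, and $[u]$ is the class of $u$. A language is \emph{recognizable} if it is a union of classes of some $\approx$. The set of \emph{inseparable pairs} is
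\[\Ins=\bigcap_{\approx}\overline{\{(hu,hv)\mid u\approx v\}}\;\subseteq\;S\times S.\]
These are a topological counterpart of the pointlike pairs of finite semigroup theory~\cite{henckell}. The set $\Ins$ is closed and contains $\Delta$. Since the intersection is directed, compactness gives:
\begin{enumerate}
\item[(P)] If $K\subseteq S$ is closed and $\Omega\supseteq\Ins\cap(K\times S)$ is open, then there are an open $W\supseteq K$ and a congruence $\approx$ such that $hu\in W$ and $u\approx v$ imply $(hu,hv)\in\Omega$.
\end{enumerate}
In particular, $h$ is approximable if and only if $\Ins=\Delta$.

\begin{lem}\label{lem:prefix}
Let $(x,y)\in\Ins$, and let $O$ be an open set with $x\in O$ and $1\notin O$. Then there are $(x_1,y_1),(x_2,y_2)\in\Ins$ and $s\in S$ such that
\begin{equation}\label{eq:factor}
x=x_1sx_2,\qquad y=y_1sy_2,
\end{equation}
where $x_1\notin O$ and $x_1s\in\overline O$.
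\end{lem}
\begin{proof}
Let $\approx$ and an entourage $V$ be given. After refining $\approx$, we may assume that the class of each letter consists of letters and has $V$-small image. The finitely many languages $[u][a][v]$ with $a\in X$ are recognizable. Hence there are words $w,w'$ that belong to exactly the same ones, such that $hw\in O$ and $(hw,hw')$ is $V$-close to $(x,y)$. Write $w=uav$, where $a\in X$ and $ua$ is the shortest prefix mapped into $O$. Then $w'=u'a'v'$ with $u\approx u'$, $a\approx a'$ and $v\approx v'$. A cluster point of the tuples $(hu,ha,hv,hu',ha',hv')$, as $\approx$ and $V$ shrink, has the required properties.
\end{proof}

\begin{lem}\label{lem:nonregular}
If $(x,y)\in\Ins$ and $x$ is not regular, then there is a factorization \eqref{eq:factor} with $(x_1,y_1),(x_2,y_2)\in\Ins$, $x\prec x_1$ and $x\prec x_2$.
\end{lem}
\begin{proof}
By (G2) and (G3), $x$ is not a product of two elements of $\dn x$. So there is an open $O\supseteq\dn x$ with $x\notin\overline O\cdot\overline O$, and in particular $1\notin O$. In the factorization of Lemma~\ref{lem:prefix}, both $x_1$ and $x_2$ lie outside $O$.
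\end{proof}

\subsection{\texorpdfstring{Products Near a $\mathcal J$-Class}{Products Near a J-Class}}
The next lemma says that finite automata can evaluate long products that stay near a single $\mathcal J$-class. It is an approximate form of the group step in proofs of Simon's factorization forest theorem~\cite{simon}. The cutting of words into minimal blocks, used below, has the same origin.

\begin{lem}\label{lem:path}
Let $S$ be equicontinuous, $J$ a regular $\mathcal J$-class and $U$ an entourage. There are an open set $Q\supseteq J$, a map $c\colon S\to\Lambda$ to a finite set, and recognizable languages $Z_1,\dots,Z_m\subseteq\Lambda^*$ with the following properties.
\begin{enumerate}
\item[(a)] For each $k$, the set of all products $x_1\cdots x_n$ with $c(x_1)\cdots c(x_n)\in Z_k$ is $U$-small.
\item[(b)] Let $n\ge0$ and $z\in S$. If $x_i\in Q$ for all $i\le n$ and $x_ix_{i+1}\in Q$ for all $i<n$, then $c(x_1)\cdots c(x_n)c(z)$ lies in some $Z_k$.
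\end{enumerate}
\end{lem}
\begin{proof}
Fix an idempotent $e\in J$, put $G=eSe\cap J$, and choose a tolerance $\tau$ with $\tau^7\subseteq U$. The set $G_0=\{g\in G\mid(e,g)\in\tau\}$ is a normal subgroup and a neighbourhood of $e$ in $G$. So it has finite index, and its cosets are $\tau$-small. An element of $eSe$ that is a factor of an element of $J$ lies in $G$. By compactness, there is therefore a tolerance $V$ with $V^6\subseteq\tau$ such that
\begin{equation}\label{eq:nearG}
\parbox{0.8\textwidth}{if $g\in eSe$ is a factor of an element that is $V^6$-close to a point of $J$, then $g$ is $\tau$-close to a point of $G$.}
\end{equation}
Let $c\colon S\to\Lambda$ be a surjection onto a finite set with $V$-small fibres, and pick $s_\lambda\in c^{-1}(\lambda)$. Put $D=\{(x,y)\in J\times J\mid xy\in J\}$. Again by compactness, there is an open $Q\supseteq J$ such that $(x,y)$ is $V$-close to a pair in $D$ whenever $x,y,xy\in Q$.

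Call $(\lambda,\lambda')$ \emph{linked} if $(s_\lambda,s_{\lambda'})$ is $V^2$-close to some $(x,y)\in D$. For each linked pair fix such an $(x,y)$, an idempotent $f\in J$ as in (G2), and elements $a\in Se$ and $b\in eS$ with $ab=f$. Then $s_\lambda f$ is $V^2$-close to $xf=x$, hence $V^4$-close to $s_\lambda$. Similarly, $fs_{\lambda'}$ is $V^2$-close to $y\in J$.

Consider a word $\lambda_1\cdots\lambda_n\lambda$ with $n\ge2$ in which all $(\lambda_i,\lambda_{i+1})$ are linked. Write $s_i=s_{\lambda_i}$, and let $f_i=a_ib_i$ be the data chosen for $(\lambda_i,\lambda_{i+1})$. For $1<i<n$, the element
\[a_{i-1}(b_{i-1}s_ia_i)b_i=f_{i-1}s_if_i\]
is $V^4$-close to $f_{i-1}s_i$, hence $V^6$-close to a point of $J$. By \eqref{eq:nearG}, $b_{i-1}s_ia_i$ is $\tau$-close to some $g_i\in G$, which we choose as a function of $(\lambda_{i-1},\lambda_i,\lambda_{i+1})$. If $c(x_i)=\lambda_i$ and $c(z)=\lambda$, then consecutive members of the list
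\[
x_1\cdots x_nz,\qquad s_1\cdots s_ns_\lambda,\qquad s_1f_1s_2\cdots f_{n-1}s_ns_\lambda,\qquad s_1a_1(g_2\cdots g_{n-1})b_{n-1}s_ns_\lambda
\]
are $\tau$-close, because $\tau$ is a submonoid. For $n=2$ the bracket is $e$.

Sort these words according to $\lambda_1,\lambda_2,\lambda_{n-1},\lambda_n,\lambda$ and the coset $g_2\cdots g_{n-1}G_0$. A finite automaton can check linkedness and compute these data, so we obtain finitely many recognizable languages. For each of them the set of products is $\tau^7$-small. Adding the singleton languages of all words of length $1$ or $2$ gives (a) and (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Necessity follows from Corollary~\ref{cor:profinite}. For sufficiency, let $S$ be equicontinuous but not a $\hW$-algebra. By the same corollary, some homomorphism $h\colon X^*\to S$ with $X$ finite is not approximable. Replace $S$ by the closure of its image, and fix $(x_0,y_0)\in\Ins$ with $x_0\ne y_0$. We must find a dense chain of idempotents in $S$.

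\begin{lem}
There is a continuous $\varphi\colon S\times S\to[0,1]$ that vanishes on $\Delta$ and satisfies
\[\varphi(x_0,y_0)=1,\qquad\varphi(xx',yy')\le\max\{\varphi(x,y),\varphi(x',y')\}.\]
\end{lem}
\begin{proof}
If $C$ is a closed submonoid of $S\times S$, then the sets $\tau\circ C\circ\tau$, for tolerances $\tau$, are closed submonoids that form a neighbourhood base of $C$. As in the proof of Urysohn's lemma, we obtain closed submonoids $C_r$ for dyadic $r\in[0,1]$ with $C_0=\Delta$, with $(x_0,y_0)\notin C_1$, and with $C_r\subseteq\operatorname{int}C_s$ for $r<s$. Put $\varphi(p)=\inf(\{r\mid p\in C_r\}\cup\{1\})$.
\end{proof}

Define the \emph{error} at $x$ by
\[\err(x)=\max\{\varphi(x,y)\mid(x,y)\in\Ins\}.\]
The sets $\{x\mid\err(x)\ge r\}$ are closed, so $\err$ attains a maximum on every nonempty closed set.

\begin{lem}\label{lem:regular}
Every $x$ has a regular factor $\bar x$ with $\err(\bar x)\ge\err(x)$.
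\end{lem}
\begin{proof}
Let $\bar x$ be $\preceq$-maximal among the factors of $x$ with error at least $\err(x)$. If $\bar x$ were not regular, Lemma~\ref{lem:nonregular} would give $x_1,x_2\succ\bar x$ with $\err(\bar x)\le\max\{\err(x_1),\err(x_2)\}$.
\end{proof}

The following lemma is the central step. The set $\Gamma$ must be closed so that strict inequalities survive a later passage to the limit.

\begin{lem}\label{lem:step}
For every $\eta>0$ there is a closed set $\Gamma\subseteq S\times S$, consisting of pairs $(x,x')$ with $x\prec x'$, with the following property. For every regular $x$ with $\err(x)>\eta$ there is $(x,x')\in\Gamma$ with $\err(x')\ge\err(x)-\eta$.
\end{lem}
\begin{proof}
Choose $U$ such that $|\varphi(x,y)-\varphi(x',y)|\le\eta$ whenever $x,x'$ are $U$-close. Fix a regular $\mathcal J$-class $J$ and take $Q,c,Z_k$ from Lemma~\ref{lem:path}. The compact sets $\up J$ and $\dn J$ intersect in $J$, so they have open neighbourhoods $P$ and $O'$ with $P\cap O'\subseteq Q$. Put
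\[O_J=\{x\mid xS\subseteq O'\},\qquad N_J=\{x\mid\up x\subseteq P,\ \dn x\subseteq O_J\}.\]
Both sets are open, and $J\subseteq N_J$. For $x\in N_J$ let $M(x)$ be the maximum of $\err$ on $\up x\setminus O_J$, or $0$ if this set is empty. We claim that
\begin{equation}\label{eq:step}
\err(x)\le M(x)+\eta\qquad\text{for all }x\in N_J.
\end{equation}

Let $r>M(x)$. Given $\approx$, call a word $u$ \emph{reliable} if $\varphi(hu,hv)<r$ for all $v\approx u$. By (P) we can choose $\approx$ and an open $W\supseteq\up x\setminus O_J$ such that all $u$ with $hu\in W$ are reliable. We may also assume $[\varepsilon]=\{\varepsilon\}$, so that $\varepsilon$ is reliable. For $\lambda\in\Lambda$ put
\[\sigma(\lambda)=\bigcup\{\,[u]a\mid u\text{ reliable},\ a\in X\cup\{\varepsilon\},\ c(h(ua))=\lambda\,\}.\]
This is a finite union of recognizable languages. Hence the languages $\sigma(Z_k)\subseteq X^*$, obtained by substituting $\sigma(\lambda)$ for each letter $\lambda$, are recognizable.

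The set $N'=\{x'\in N_J\mid\up x'\subseteq W\cup O_J\}$ is an open neighbourhood of $x$. Let $hw\in N'$, and let $v$ belong to exactly the same languages $\sigma(Z_k)$ as $w$. Repeatedly cut off from $w$ the shortest nonempty prefix that is mapped into $O_J$, for as long as one exists. This gives
\[w=u_1a_1\cdots u_na_n\,u_{n+1}\qquad\text{with }a_i\in X\text{ and }x_i=h(u_ia_i)\in O_J.\]
Each $u_i$ is empty or is mapped to a factor of $hw$ outside $O_J$, so it is reliable. The elements $x_i$ and $x_ix_{i+1}$ lie in $O'$ and are factors of $hw$, so they lie in $Q$. By Lemma~\ref{lem:path}(b), the word $c(x_1)\cdots c(x_n)c(hu_{n+1})$ lies in some $Z_k$. Thus $w\in\sigma(Z_k)$, and so $v\in\sigma(Z_k)$.

This means that $v=v_1a'_1\cdots v_la'_l$, where $v_i\approx u'_i$ for reliable words $u'_i$, and the colours $c(h(u'_ia'_i))$ spell a word of $Z_k$. For $p=h(u'_1a'_1\cdots u'_la'_l)$ we have $\varphi(p,hv)<r$ by reliability. Moreover, $p$ is $U$-close to $hw$ by Lemma~\ref{lem:path}(a). Therefore $\varphi(hw,hv)\le r+\eta$. Every $(x,y)\in\Ins$ is a limit of such pairs $(hw,hv)$, which proves \eqref{eq:step}.

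For each regular $J$ choose a closed neighbourhood $K_J\subseteq N_J$ of $J$. Finitely many $K_J$ cover the compact set of regular elements. Let $\Gamma$ be the union of the corresponding closed sets
\[\{(x,x')\mid x\in K_J,\ x'\in\up x\setminus O_J\}.\]
These pairs satisfy $x\prec x'$ because $\dn x\subseteq O_J$. The required property follows from \eqref{eq:step}.
\end{proof}

We now construct the chain. Let $\mathbb D$ be the set of dyadic rationals in $(0,1)$. If $d\in\mathbb D$ has reduced denominator $2^j$, put $\eta_d=4^{-j}$, and let $\Gamma_d$ be the set given by Lemma~\ref{lem:step} for $\eta_d$. Then $\sum_d\eta_d=1/2$. We seek elements $x_d,x'_d,e_d$ for $d\in\mathbb D$ such that
\begin{equation}\label{eq:chain}
\begin{gathered}
(x_d,x'_d)\in\Gamma_d,\qquad e_d^2=e_d,\qquad e_d\preceq x_d\preceq e_d,\\
x'_d\preceq x_{d'}\quad\text{and}\quad e_d\le e_{d'}\qquad\text{for }d<d'.
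\end{gathered}
\end{equation}
These conditions are closed. By Tychonoff's theorem, it suffices to satisfy them on each finite subset of $\mathbb D$.

Traverse such a subset in increasing order, starting with a regular element of error $1$, which exists by Lemma~\ref{lem:regular}. Given a regular $x_d$, obtain $x'_d$ from Lemma~\ref{lem:step}. Then apply Lemma~\ref{lem:regular} to $x'_d$ to obtain the regular element for the next index. The errors remain at least $1/2$ and each $\eta_d$ is at most $1/4$, so this process can always be continued.

Next choose the idempotents in decreasing order. Suppose that $f$ has been chosen at the index following $d$, and let $g$ be an idempotent in the $\mathcal J$-class of $x_d$. Then $g=pfq$ for some $p,q$. The element $e_d=fqgpf$ is idempotent and satisfies $e_d\le f$ and $pe_dq=g$, as required.

So \eqref{eq:chain} has a solution on all of $\mathbb D$. For $d<d'$ we have $e_d\preceq x_d\prec x'_d\preceq e_{d'}$, hence $e_d\neq e_{d'}$. The $e_d$ form a dense chain of idempotents. This proves Theorem~\ref{thm:main}.\qed

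\begin{cor}\label{cor:classes}
Let $S$ be a compact monoid that is commutative, or is a norm-compact submonoid of a normed algebra. Then $S$ is a continuous homomorphic image of a profinite monoid if and only if it is equicontinuous.
\end{cor}
\begin{proof}
A compact monoid with one generator has at most two idempotents~\cite{chk}. A commutative one with $n$ generators is a quotient of a product of $n$ such monoids. Idempotents lift along surjections of compact monoids, so it has at most $2^n$ idempotents. In a normed algebra, idempotents $e<f$ differ by a nonzero idempotent, so $\|f-e\|\ge1$. Hence a compact set contains no infinite chain.
\end{proof}

\section{An Equicontinuous Monoid That Is Not an Algebra}\label{sec:counter}

\begin{thm}\label{thm:counter}
There is a metrizable equicontinuous compact monoid with two generators that is not a continuous homomorphic image of any profinite monoid.
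\end{thm}

We define a function on binary words that reads its input as a program of $2^k$ nested stages. Each stage may add $2^{-k}$ to a value, according to a condition that a fixed finite monoid cannot detect once $k$ is large. The result of a stage is confined to an interval determined by the least and the greatest of its inputs. This confinement prevents simultaneous perturbations of the factors of a word from adding up across stages.

\subsection{The Function}
Let $\Sigma=\{0,1\}\times[0,1]$. The components of a letter are its \emph{bit} and its \emph{value}. For a nonempty $w\in\Sigma^*$, let $\lo w$ and $\hi w$ be the least and greatest value in $w$, and let $\md w$ be their mean. Put $\lo\varepsilon=1$ and $\hi\varepsilon=0$.

Let $\Sigma'=\{0,1\}\times\Sigma$. A letter of $\Sigma'$ is \emph{inner} or \emph{outer} according as its first component is $0$ or $1$. Its bit and value are those of its second component. The map $\dec\colon\Sigma^*\to\Sigma'^*$ groups letters into consecutive pairs, replaces $(b,v)(b',v')$ by $(b,(b',v'))$, and drops an unpaired last letter. Every $z\in\Sigma'^*$ has a unique factorization
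\begin{equation}\label{eq:blocks}
z=u_1o_1\cdots u_ro_ru_{r+1}
\end{equation}
into outer letters $o_i$ and possibly empty blocks $u_i$ of inner letters. We regard the $u_i$ as words over $\Sigma$. Given $G\colon\Sigma^*\to[0,1]$, and writing $c_i$ for the bit of $o_i$, put
\[\Phi_G(z)=(c_1,G(u_1))\cdots(c_r,G(u_r))\in\Sigma^*.\]

We define $G_j\colon\Sigma^*\to[0,1]$, for all $j\ge0$ at once, by recursion on the length of words. Put $G_j(\varepsilon)=0$. For $w\ne\varepsilon$, let $G_j(w)$ be the point of the interval
\[I_j(w)=\bigl[\,\md w,\ \max\{\md w,\ \lo w+2^{-j}\}\,\bigr]\]
that is nearest to
\[
y_j(w)=\begin{cases}1&\text{if the bits of $w$ spell }0^{2\cdot j!},\\ G_{j+1}\bigl(\Phi_{G_{j+1}}(\dec w)\bigr)&\text{otherwise.}\end{cases}
\]
This point lies between $\md w$ and $y_j(w)$, hence in $[0,1]$. It is the median of $y_j(w)$ and the two endpoints, so
\begin{equation}\label{eq:lip}
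G_j(w)\text{ is a nonexpansive function of }(\lo w,\hi w,y_j(w))\text{ in the maximum norm.}
\end{equation}
By induction on length, $|G_j(w)-G_j(w')|\le\gamma$ whenever $w$ and $w'$ have the same bits and corresponding values differ by at most $\gamma$.

For $t\in\{0,1\}^*$, let $t[v]\in\Sigma^*$ have bits $t$ and constant value $v$. Put $f(t)=G_0(t[0])$.

\begin{lem}\label{lem:nonapprox}
The function $f\colon\{0,1\}^*\to[0,1]$ is not approximable.
\end{lem}
\begin{proof}
For a nonempty $t=t_1\cdots t_r$ put
\[\tilde t=0t_1\,0t_2\cdots0t_r,\qquad\enc(t)=\tilde t\,1t_1\;\tilde t\,1t_2\cdots\tilde t\,1t_r.\]
Then $\Phi_G(\dec(\enc(t)[v]))=t[G(t[v])]$, and $\enc(t)$ contains the bit $1$. Let $\theta\in\{0,1\}$, and suppose that $G_{j+1}(t[v])=\min\{1,v+\theta2^{-j-1}\}$ for all $v$. Applying this twice, and noting that the relevant interval $I_j$ is $[v,v+2^{-j}]$, we get
\[G_j(\enc(t)[v])=\min\{1,v+\theta2^{-j}\}\qquad\text{for all }v.\]
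By definition, $G_k(0^{k!}[v])=v$ and $G_k(0^{2\cdot k!}[v])=\min\{1,v+2^{-k}\}$. Consequently
\[f\bigl(\enc^k(0^{k!})\bigr)=0\qquad\text{and}\qquad f\bigl(\enc^k(0^{2\cdot k!})\bigr)=1.\]

Now read binary words as monoid terms in two variables. If a monoid satisfies the identity $t=t'$, then it satisfies $\tilde t=\tilde t'$ by substitution. It therefore satisfies $\enc(t)=\enc(t')$, since $\enc(t)$ arises from $t$ by the substitution $b\mapsto\tilde t1b$. A monoid with at most $k$ elements satisfies $0^{k!}=0^{2\cdot k!}$. So every congruence of finite index identifies two words on which $f$ takes the values $0$ and $1$.
\end{proof}

\subsection{Equicontinuity}
A \emph{scheme} on $\Sigma^*$ or $\Sigma'^*$ is a finite set $R$ of functions from words to $[0,1]$. It defines the pseudometric $d_R(w,w')=\max_{\rho\in R}|\rho(w)-\rho(w')|$. Given $0\le\alpha\le\gamma<1$, write $w\sim_Rw'$ if there are factorizations $w=x_1\cdots x_n$ and $w'=x'_1\cdots x'_n$ in which each pair of \emph{pieces} $(x_i,x'_i)$ is of one of two kinds:
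\begin{enumerate}
\item[(i)] $d_R(x_i,x'_i)\le\alpha$;
\item[(ii)] $x_i$ and $x'_i$ are single letters that differ only in their values, by at most $\gamma$.
\end{enumerate}
The scheme is \emph{$\delta$-robust} if, whenever $\alpha+\delta\le\gamma<1$, the relation $w\sim_Rw'$ implies $d_R(w,w')\le\gamma$. A finite union of $\delta$-robust schemes is $\delta$-robust. Since $\alpha<1$, every $\{0,1\}$-valued member of $R$ agrees on pieces of kind (i).

Let $B_j$ consist of $\lo$, $\hi$, and the indicator functions of the conditions `the bits of $w$ spell $0^i$' for $0\le i\le2\cdot j!$. This scheme is $0$-robust. Indeed, $\lo$ and $\hi$ turn concatenation into minimum and maximum, and if $w$ spells $0^i$ then each piece spells some $0^{i'}$ with $i'\le i$.

\begin{lem}\label{lem:base}
The scheme $B_j\cup\{G_j\}$ is $2^{1-j}$-robust.
\end{lem}
\begin{proof}
Let $w\sim w'$ and $\alpha+2^{1-j}\le\gamma<1$. Only $G_j$ remains to be estimated. Corresponding pieces are both empty or both nonempty, and we discard the empty ones. If all remaining pairs are of kind (ii), the observation after \eqref{eq:lip} applies. Otherwise some nonempty pair is of kind (i), and
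\[\lo w\le\lo x_i\le\lo x'_i+\alpha\le\hi w'+\alpha.\]
We have $\md w-\md w'\le\gamma$, and also
\[\lo w+2^{-j}-\md w'=2^{-j}+\tfrac12(\lo w-\lo w')+\tfrac12(\lo w-\hi w')\le2^{-j}+\tfrac\gamma2+\tfrac\alpha2\le\gamma.\]
Since $G_j(w)\in I_j(w)$ and $G_j(w')\ge\md w'$, it follows that $G_j(w)-G_j(w')\le\gamma$. The reverse estimate is symmetric.
\end{proof}

\begin{lem}\label{lem:sharp}
Fix $G\colon\Sigma^*\to[0,1]$. To each scheme $R\ni G$ on $\Sigma^*$ one can assign a scheme $R^\sharp$ on $\Sigma^*$ that contains $G\circ\Phi_G\circ\dec$, in such a way that inclusions and $\delta$-robustness are preserved.
\end{lem}
\begin{proof}
Both constructions below evidently preserve inclusions. Let $R$ be $\delta$-robust and let $\alpha+\delta\le\gamma<1$.

(1) We first build a scheme $R'$ on $\Sigma'^*$. For $z$ as in \eqref{eq:blocks}, put $\pre z=u_1$ and $\suf z=u_{r+1}$, and let $\tl z$ be $\Phi_G(z)$ without its first letter, if it has one. Let $R'$ consist of the composites of all $\rho\in R$ with $\pre$, $\suf$, $\tl$ and $\Phi_G$, together with the indicators of the conditions `$r\ge1$ and $c_1=b$' for $b=0,1$.

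Let $z\sim_{R'}z'$, with pieces $x_i$ and $x'_i$. Either neither of two corresponding pieces contains an outer letter, or both do and their first outer letters have the same bit. Suppose that $x_i$ contains an outer letter. The inner block of $z$ that ends at the first one is
\[u=(\suf x_p)(\pre x_{p+1})\cdots(\pre x_i),\]
where $x_p$ is the last earlier piece containing an outer letter. If there is none, then $p=0$ and the first factor is omitted. The corresponding block $u'$ of $z'$ has the same form, so $u\sim_Ru'$ and hence $|G(u)-G(u')|\le\gamma$. In the same way, $\pre z\sim_R\pre z'$ and $\suf z\sim_R\suf z'$.

The word $\Phi_G(z)$ is the concatenation, over the pieces $x_i$ containing an outer letter, of a letter $(c,G(u))$ followed by $\tl x_i$. Here $c$ is the bit of the first outer letter of $x_i$. Compared with $\Phi_G(z')$, these letters form pairs of kind (ii), and the words $\tl x_i$ form pairs of kind (i). Hence $\Phi_G(z)\sim_R\Phi_G(z')$ and $\tl z\sim_R\tl z'$. The indicators agree on $z$ and $z'$, so $R'$ is $\delta$-robust.

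(2) Let $w^-$ denote $w$ without its first letter, with $\varepsilon^-=\varepsilon$. Let $R^\sharp$ consist of the functions $\rho(\dec w)$ and $\rho(\dec w^-)$ for $\rho\in R'$, and of the following functions, each taken to be $0$ at $\varepsilon$: the indicator of nonemptiness, the parity of the length, the bits of the first and last letter, and the value of the first letter.

Let $w\sim_{R^\sharp}w'$, and discard empty pieces. Corresponding pieces start at positions of the same parity. A piece $x_i$ that starts at an odd position contributes $\dec x_i$ to $\dec w$. A piece that starts at an even position contributes one letter, formed from the last bit of $x_{i-1}$ and the first letter of $x_i$, followed by $\dec x_i^-$. Compared with $\dec w'$, these single letters form pairs of kind (ii), and the other contributions form pairs of kind (i). Thus $\dec w\sim_{R'}\dec w'$.

The same argument, with the parities exchanged and with $x_1$ contributing $\dec x_1^-$, gives $\dec w^-\sim_{R'}\dec w'^-$. The values of the first letters of $w$ and $w'$ differ by at most $\gamma$, and the remaining functions agree. So $R^\sharp$ is $\delta$-robust.
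\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Applying Lemma~\ref{lem:sharp} with $G=G_{j+1}$, define
\[R_{j,0}=B_j\cup\{G_j\},\qquad R_{j,m+1}=B_j\cup\{G_j\}\cup(R_{j+1,m})^\sharp.\]
By induction on $m$, we have $R_{j,m}\subseteq R_{j,m+1}$, and $R_{j,m}$ is $2^{1-j-m}$-robust. The base case of the second claim is Lemma~\ref{lem:base}. In the inductive step, robustness of $B_j\cup(R_{j+1,m})^\sharp$ bounds the changes in $\lo$, $\hi$ and $y_j$ by $\gamma$, and \eqref{eq:lip} then bounds the change in $G_j$.

Put $R_\infty=\bigcup_mR_{0,m}$, and define $h\colon\{0,1\}^*\to[0,1]^{R_\infty}$ by $h(t)=(\rho(t[0]))_\rho$. Let $S$ be the closure of the image. It is compact and metrizable, and its uniformity is generated by the increasing sequence of pseudometrics $d_m=d_{R_{0,m}}$. For $2^{1-m}\le\alpha<1/2$ and binary words $x_i,x'_i$, robustness gives
\[d_m(x_i,x'_i)\le\alpha\ \text{ for all }i\quad\Longrightarrow\quad d_m(x_1\cdots x_n,\,x'_1\cdots x'_n)\le2\alpha .\]
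So the concatenation maps of all arities are uniformly equicontinuous. They therefore descend to the image of $h$ and extend to $S$. This makes $S$ an equicontinuous monoid generated by $h(0)$ and $h(1)$. One coordinate of $h$ is $f$, so $h$ is not approximable by Lemma~\ref{lem:nonapprox}. Corollary~\ref{cor:profinite} completes the proof.
\end{proof}

\section{Application: Finite-State Approximation of Weighted Automata}\label{sec:appl}

For matrix monoids, equicontinuity can be replaced by a condition on eigenvalues. We derive this from a local sufficient condition.

\begin{prop}\label{prop:isolated}
Let $S$ be a compact monoid in which every idempotent $e$ is an isolated point of $eSe$. Then $S$ is a $\hW$-algebra.
\end{prop}
\begin{proof}
(1) There is no infinite chain $x_1\prec x_2\prec\cdots$. Suppose otherwise, and write $x_i=a_ix_{i+1}b_i$. Taking limits along a fixed free ultrafilter, put
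\[x=\lim_jx_j,\quad p_i=\lim_ja_i\cdots a_{j-1},\quad q_i=\lim_jb_{j-1}\cdots b_i,\quad p=\lim_ip_i,\quad q=\lim_iq_i.\]
Then $x_i=p_ixq_i$ and $x=pxq$. From $p_i=a_i\cdots a_{j-1}p_j$ we obtain $p_i=p_ip$ and $p=p^2$. The elements $pp_i=pp_ip$ lie in $pSp$ and have limit $p$, so $pp_i=p$ for all $i$ in a set of the ultrafilter. Dually, $q_iq=q$ on such a set. For an $i$ in both sets we get $x=px_iq$. Hence $x_{i+1}\preceq x\preceq x_i$, a contradiction.

(2) Let $h\colon S^*\to S$ be the evaluation map. It suffices to prove $\Ins=\Delta$, for then $h$ extends to a continuous surjective homomorphism $\hW S\to S$. Otherwise, by (1), there is $(x,y)\in\Ins$ with $x\ne y$ and with $x$ maximal among such first components. By Lemma~\ref{lem:nonregular}, $x$ is regular, say $x=xx'x$.

We claim that $y\in xS$. If $1\in\dn x$, then $xS=S$ by (G1). Otherwise apply Lemma~\ref{lem:prefix} to any open $O\supseteq\dn x$ that omits $1$. Then $x\prec x_1$, so $x_1=y_1$ by maximality. Thus $x,y\in zS$ for some $z\in\overline O$. By compactness there is such a $z$ in $\dn x$. Then $z\in xS$ by (G1), which proves the claim. Symmetrically, $y\in Sx$.

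Put $e=xx'$. The set $K=\{s\mid esx'e=e\}$ contains $x$, and it is clopen by hypothesis. By uniform continuity, the syntactic congruence of a clopen subset of $S$ is open, hence of finite index (an observation going back to Numakura~\cite{numakura}). So $h^{-1}K$ is recognizable, and $K$ cannot separate an inseparable pair. Therefore $eyx'e=e$. Since $y\in xS\cap Sx$, we have $ey=y=yx'x$. Hence $e=yx'$ and $x=ex=yx'x=y$, a contradiction.
\end{proof}

\begin{thm}\label{thm:matrix}
For a compact monoid $S$ of complex $d\times d$ matrices, the following are equivalent:
\begin{enumerate}
\item $S$ is a continuous homomorphic image of a profinite monoid;
\item $S$ is equicontinuous;
\item there is $r>0$ such that no element of $S$ has an eigenvalue $\lambda$ with $0<|\lambda-1|<r$;
\item every idempotent $e\in S$ is isolated in $eSe$.
\end{enumerate}
\end{thm}
\begin{proof}
The equivalence of (1) and (2) is Corollary~\ref{cor:classes}, and (4)$\Rightarrow$(1) follows from Proposition~\ref{prop:isolated}.

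(1)$\Rightarrow$(3). Choose an open congruence on the profinite monoid whose classes have images of diameter at most $1/8$ in the operator norm. The finite quotient satisfies $x^N=x^{2N}$ for some $N\geq1$. So $\|x^N-x^{2N}\|\le1/8$ for all $x\in S$. Let $\lambda$ be an eigenvalue of $x\in S$ and put $\nu=\lambda^N$. Then $|\nu|\le1$, and applying the estimate to $x^k$ gives $|\nu^k|\,|1-\nu^k|\le1/8$ for all $k$. Each $\nu^k$ is therefore within $1/4$ of $0$ or of $1$. If $|\nu-1|<1/2$, then consecutive powers differ by less than $1/2$. So all powers stay within $1/4$ of $1$, which forces $\nu=1$. Thus all eigenvalues near $1$ are $N$-th roots of unity, and (3) follows.

(3)$\Rightarrow$(4). If $x\in eSe$ is close enough to $e$, then its eigenvalues on the range of $e$ are within $r$ of $1$, hence equal to $1$. A unipotent map with bounded powers is the identity, so $x=e$.
\end{proof}

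A \emph{weighted automaton} over a finite alphabet $X$ consists of a homomorphism $\mu\colon X^*\to\mathbb C^{d\times d}$, a row vector $\iota$ and a column vector $\kappa$. It computes $f(w)=\iota\mu(w)\kappa$. Probabilistic automata are a special case. Every weighted automaton is equivalent to a \emph{minimal} one, in which the vectors $\iota\mu(u)$ span all rows and the vectors $\mu(v)\kappa$ span all columns~\cite{br}.

\begin{cor}\label{cor:series}
Let $f\colon X^*\to\mathbb C$ be bounded and computed by a minimal weighted automaton $(\iota,\mu,\kappa)$. The following are equivalent:
\begin{enumerate}
\item for every $\delta>0$, some deterministic finite automaton with outputs on its states computes $f$ to within $\delta$ on all words;
\item there is $r>0$ such that no matrix $\mu(w)$ has an eigenvalue $\lambda$ with $0<|\lambda-1|<r$.
\end{enumerate}
\end{cor}
\begin{proof}
Condition (1) says that $f$ is approximable. By minimality, each entry of $\mu(w)$ is a fixed linear combination of functions $w\mapsto f(uwv)$. Hence $S=\overline{\mu(X^*)}$ is compact, and $f$ is approximable if and only if $\mu$ is. If $\mu$ is approximable, then $S$ is a quotient of $\hW X$. Conversely, if $S$ is a quotient of a profinite monoid, then $\mu$ is approximable by Corollary~\ref{cor:profinite}. Eigenvalues depend continuously on the matrix, so condition (2) is equivalent to Theorem~\ref{thm:matrix}(3) for $S$.
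\end{proof}

\begin{exa}
The matrices $\left(\begin{smallmatrix}1/2&b/2\\0&1\end{smallmatrix}\right)$ for $b\in\{0,1\}$ evaluate binary expansions. Their products have the eigenvalues $1$ and $2^{-n}$. So they generate a $\hW$-algebra, and this algebra contains an interval. In contrast, let
\[\mu(a)=\begin{pmatrix}1/2&1/2\\0&1\end{pmatrix},\qquad\mu(b)=\begin{pmatrix}0&0\\1&0\end{pmatrix}.\]
Then $\mu(a^nb)$ has the eigenvalue $1-2^{-n}$, so $\mu$ is not approximable. This slow loss of mass is the phenomenon that Fijalkow, Gimbert, Kelmendi and Oualhadj~\cite{fgko} call a \emph{leak} of a probabilistic automaton.
\end{exa}

\section{Conclusion and Future Work}

The algebras of a codensity monad with a compact presentation are determined by their topology and their finitary operations, and equicontinuity is the condition that makes the infinitary operations exist. The ordinary term operations already suffice for locally finite varieties, and for monoids whose finitely generated closed submonoids have no dense chain of idempotents.

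For arbitrary compact monoids our description is less explicit. It retains the approximability condition of Corollary~\ref{cor:profinite}, and Theorem~\ref{thm:counter} shows that this condition is not redundant. The counterexample uses infinitely many real coordinates, and we do not know whether every equicontinuous compact monoid of finite covering dimension is a $\hW$-algebra. A second problem is to find an analogue of Theorem~\ref{thm:main} for trees, where Example~\ref{ex:midpoint} shows that averaging over branches is a further obstruction.

\begin{thebibliography}{99}

\bibitem{agk} J.~Almeida, H.~Goulet-Ouellet and O.~Kl\'ima. What makes a Stone topological algebra profinite. arXiv:2109.07286.

\bibitem{ak} J.~Almeida and O.~Kl\'ima. Profinite congruences and unary algebras. arXiv:2003.00509.

\bibitem{avery} T.~Avery. \emph{Structure and Semantics}. PhD thesis, University of Edinburgh, 2017. arXiv:1708.01050.

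\bibitem{br} J.~Berstel and C.~Reutenauer. \emph{Noncommutative Rational Series with Applications}. Cambridge University Press, 2011.

\bibitem{boj} M.~Boja\'nczyk. Recognisable languages over monads. arXiv:1502.04898.

\bibitem{chk} J.~H.~Carruth, J.~A.~Hildebrant and R.~J.~Koch. \emph{The Theory of Topological Semigroups}. Marcel Dekker, 1983.

\bibitem{csv} R.~Chadha, A.~P.~Sistla and M.~Viswanathan. Approximating probabilistic automata by regular languages. In \emph{CSL 2018}, LIPIcs 119, 14:1--14:23.

\bibitem{camu} L.-T.~Chen, J.~Ad\'amek, S.~Milius and H.~Urbat. Profinite monads, profinite equations, and Reiterman's theorem. In \emph{FoSSaCS 2016}, LNCS 9634, 531--547.

\bibitem{day} A.~Day. Filter monads, continuous lattices and closure systems. \emph{Canad. J. Math.} 27 (1975), 50--59.

\bibitem{dm} A.~Do\~na Mateo. Pushforward monads. \emph{Theory Appl. Categ.} 44 (2025), 934--971.

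\bibitem{fgko} N.~Fijalkow, H.~Gimbert, E.~Kelmendi and Y.~Oualhadj. Deciding the value 1 problem for probabilistic leaktight automata. \emph{Log. Methods Comput. Sci.} 11(2), 2015.

\bibitem{henckell} K.~Henckell. Pointlike sets: the finest aperiodic cover of a finite semigroup. \emph{J. Pure Appl. Algebra} 55 (1988), 85--126.

\bibitem{kg} J.~F.~Kennison and D.~Gildenhuys. Equational completion, model induced triples and pro-objects. \emph{J. Pure Appl. Algebra} 1 (1971), 317--346.

\bibitem{lawson} J.~D.~Lawson. Lattices with no interval homomorphisms. \emph{Pacific J. Math.} 32 (1970), 459--465.

\bibitem{leinster} T.~Leinster. Codensity and the ultrafilter monad. \emph{Theory Appl. Categ.} 28 (2013), 332--370.

\bibitem{lumw} F.~Lenke, H.~Urbat, S.~Milius and N.~Wittrock. Codensity monads via density and duality. arXiv:2509.26197.

\bibitem{manes} E.~G.~Manes. \emph{Algebraic Theories}. Graduate Texts in Mathematics 26, Springer, 1976.

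\bibitem{numakura} K.~Numakura. Theorems on compact totally disconnected semigroups and lattices. \emph{Proc. Amer. Math. Soc.} 8 (1957), 623--626.

\bibitem{paz} A.~Paz. Fuzzy star functions, probabilistic automata, and their approximation by nonprobabilistic automata. \emph{J. Comput. System Sci.} 1 (1967), 371--390.

\bibitem{sz} F.~M.~Schneider and J.~Zumbr\"agel. Profinite algebras and affine boundedness. \emph{Adv. Math.} 305 (2017), 661--681.

\bibitem{simon} I.~Simon. Factorization forests of finite height. \emph{Theoret. Comput. Sci.} 72 (1990), 65--94.

\bibitem{street} R.~Street. The formal theory of monads. \emph{J. Pure Appl. Algebra} 2 (1972), 149--168.

\end{thebibliography}
\end{document}
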